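\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust,sort]{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\Pvec}{\boldsymbol{P}}
\newcommand{\paul}{\widehat\rho}
\newcommand{\lmax}{\ell_{\mathrm{max}}}

\begin{document}

\title{A first-moment proof of Pauling's estimate\\ for regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pauling's estimate for the residual entropy of ice predicts how many
Eulerian orientations a graph has. Hasheminezhad, Isaev, McKay and Zhang
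proved that the estimate is asymptotically correct for regular graphs of
growing degree with few short closed trails. We give a short elementary
proof, in which an exponential moment is replaced by an ordinary
expectation. The proof needs no hypothesis on closed trails. It shows that
the error is at most $14(\log d)/d$ for every simple regular graph of even
degree~$d$, which is best possible apart from the constant.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph with $n$ vertices that is regular of even
degree $d\ge2$. An orientation of $G$ is \textit{Eulerian} if exactly $d/2$
arcs enter each vertex. Writing $\EO(G)$ for the number of these
orientations, we define the \textit{residual entropy} of $G$ by
\[
   \rho(G):=\frac1n\log\EO(G).
\]
The name comes from ice-type models in statistical physics;
see~\cite{LiebWu}.

Of the $2^{nd/2}$ orientations of $G$, a fraction $2^{-d}\binom{d}{d/2}$ is
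balanced at any given vertex. Treating the $n$ balance conditions as
independent leads to the estimate of Pauling~\cite{Pauling},
\[
   \paul(G):=\log\binom{d}{d/2}-\frac d2\log2 .
\]
It is always a lower bound for $\rho(G)$, by a result of Lieb and
Wu~\cite{LiebWu}. Isaev, McKay and Zhang predicted that the gap closes as
the degree grows.

\begin{conj}[Regular case of {\cite[Conjecture 2.2]{IMZ1}}]\label{Conj}
Along any sequence of graphs $G=G(n)$ as above with $d=d(n)\to\infty$, the
difference $\rho(G)-\paul(G)$ tends to zero.
\end{conj}

They verified this for good expanders with $d\gg\log^8n$ and for wide
classes of random graphs, and they bounded the difference by $\log2+o(1)$
in general~\cite{IMZ,IMZ1}. Together with Hasheminezhad~\cite{HIMZ}, they
then proved the conjecture for graphs with few short closed trails. That
proof estimates an exponential moment of the number of trails in a random
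partition of the edges. It combines H\"older's inequality, a random hitting
set for the long trails, and a general switching theorem for the short ones.
More recently, Li et al.~\cite[Appendix E.3]{Bench} reported a
machine-generated solution of Conjecture~\ref{Conj} by spectral truncation.
We have not seen the details of that solution, and we claim no priority for
the conjecture itself.

We prove the theorem of~\cite{HIMZ}, and with it the whole of
Conjecture~\ref{Conj}, using only double counting, Jensen's inequality and
linearity of expectation. The new step is to fix the orientation before
choosing the trails at random. Jensen's inequality then points in the
direction of an upper bound on $\EO(G)$, so that only the mean number of
trails has to be estimated.

\section{Main results}

Our result is the following bound, which is uniform in the order and
structure of the graph.

\begin{thm}\label{T:main}
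Every simple $d$-regular graph $G$ with even $d\ge2$ satisfies
\[
   0\le\rho(G)-\paul(G)\le\frac{14\log d}{d}.
\]
In particular, Conjecture~\ref{Conj} is true.
\end{thm}

Section~\ref{S:proof} reduces Theorem~\ref{T:main} to Lemmas~\ref{L:long}
and~\ref{L:short}, which occupy the last two sections. No outside result is
used.

By a \textit{closed trail} we mean a closed walk with distinct edges, taken
up to rotation and reversal. The number of closed trails in $G$ with $\ell$
edges is denoted by $c_\ell(G)$. The first corollary is the main theorem
of~\cite{HIMZ}.

\begin{cor}[{\cite[Theorem 2.1]{HIMZ}}]\label{C:HIMZ}
Let $G=G(n)$ have degree $d\to\infty$, let $C>0$ be constant, and let
$\lmax=\omega(\log d)$. If $c_\ell(G)\le Ce^{-(\ell+1)}d^{\ell-1}n$ whenever
$3\le\ell\le\lmax$, then $\rho(G)=\paul(G)+o(1)$.
\end{cor}

The applications to eigenvalues and Cartesian products in
\cite[Corollaries 2.2 and 2.4]{HIMZ} also have $d\to\infty$, so they are
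cases of Theorem~\ref{T:main}. The remaining application allows the degree
to be bounded.

\begin{cor}[{\cite[Corollary 2.3]{HIMZ}}]\label{C:girth}
If the girth of $G=G(n)$ tends to infinity, then $\rho(G)=\paul(G)+o(1)$,
however $d$ depends on~$n$.
\end{cor}

The order of the error in Theorem~\ref{T:main} cannot be improved.
McKay~\cite{McKay} showed that
$\EO(K_n)\sim(n/e)^{1/2}\bigl(2^{n+1}/(\pi n)\bigr)^{(n-1)/2}$ for odd
$n\to\infty$, which by Stirling's formula gives
\[
   \rho(K_{d+1})-\paul(K_{d+1})=\frac{\log d+O(1)}{d}.
\]
A conjecture of Schrijver~\cite{Schrijver} asserts that no simple
$d$-regular graph has a larger error than $K_{d+1}$.

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

Put $r=d/2$. A \textit{pairing} $P$ of $G$ specifies, at each vertex, a
partition of the $d$ edges there into $r$ pairs. The number of pairings is
\begin{equation}\label{eq:count}
   \Bigl(\frac{d!}{2^r\,r!}\Bigr)^{n}=(r!)^n\,e^{n\paul(G)}.
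\end{equation}
If we always leave a vertex along the partner of the edge by which we
arrived, the edges of $G$ fall into closed trails. We call these the
\textit{trails of $P$} and write $t(P)$ for their number.

Say that an orientation $D$ is \textit{compatible} with $P$ if, at each
vertex, every pair consists of one entering arc and one leaving arc. Such an
orientation is Eulerian, and it amounts to a choice of direction for each
trail. So $P$ is compatible with exactly $2^{t(P)}$ orientations.

Conversely, let $D$ be an Eulerian orientation. A pairing compatible with
$D$ is given by a bijection $\pi_v$, for each vertex $v$, from the $r$ arcs
entering $v$ to the $r$ arcs leaving~$v$. Let $\Pvec_D$ be chosen uniformly
from these $(r!)^n$ pairings, so that the bijections $\pi_v$ are independent
and uniform.

Give each compatible pair $(D,P)$ the weight $2^{-t(P)}$. Every pairing $P$
contributes~$1$ to the total weight, while every Eulerian orientation $D$
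contributes $(r!)^n\E2^{-t(\Pvec_D)}$. By~\eqref{eq:count},
\begin{equation}\label{eq:identity}
   e^{n\paul(G)}=\sum_{D}\E2^{-t(\Pvec_D)},
\end{equation}
where the sum is over the $e^{n\rho(G)}$ Eulerian orientations of~$G$. Each
term is at most~$1$, and by Jensen's inequality it is at least
$2^{-\E t(\Pvec_D)}$. Therefore
\begin{equation}\label{eq:jensen}
   0\le\rho(G)-\paul(G)\le\frac{\log2}{n}\,\max_D\,\E t(\Pvec_D).
\end{equation}

Call a closed trail \textit{long} if it visits more than $r/2$ distinct
vertices, and \textit{short} otherwise. For every $D$, Lemmas~\ref{L:long}
and~\ref{L:short} give
\[
   \E t(\Pvec_D)\le\frac{2n(1+\log r)}{r}+\frac{8n\log r}{r}
   \le\frac{10n\log(2r)}{r}=\frac{20n\log d}{d}.
\]
Since $20\log2<14$, the theorem follows from~\eqref{eq:jensen}. \qed

\medskip
Counting the compatible pairs without weights gives the classical identity
$\EO(G)=e^{n\paul(G)}\E2^{t(\Pvec)}$, where $\Pvec$ is uniform over all
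pairings; see \cite{LiebWu} and \cite[Theorem 5.1]{IMZ1}. This is the
starting point of~\cite{HIMZ}. Applied to that identity, Jensen's inequality
gives a lower bound on $\EO(G)$, as in Srimani, Verstra\"ete and
Yang~\cite[Section 2.1]{SVY}. The weights in~\eqref{eq:identity} are what
turn it into an upper bound.

The pairing $\Pvec_D$ is known as a random transition system of~$D$, and its
number of trails appears in work of Mehrdad~\cite[Section 9]{Mehrdad} on a
different enumeration problem. Christoph et al.~\cite{Cycles} used entropy
to obtain a bound of the same order $n(\log d)/d$ for the mean number of
cycles in a random cycle-factor. The idea of sorting the trails by their
number of distinct vertices is taken from~\cite{HIMZ}.

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C:HIMZ}]
The bound in Theorem~\ref{T:main} tends to zero as $d\to\infty$, whatever
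the values of $c_\ell(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:girth}]
Let $g$ be the girth. When $d>\sqrt g$, apply Theorem~\ref{T:main}. When
$d\le\sqrt g$, every pairing has $t(P)\le nd/(2g)\le n/(2\sqrt g)$, and we
apply~\eqref{eq:jensen}.
\end{proof}

\section{Long closed trails}

From now on the Eulerian orientation $D$ is fixed. There are few long trails
because few trails pass through any one vertex. We see this by conditioning
on the pairs at all other vertices, as is done for undirected pairings
in~\cite[Lemma 3.2]{HIMZ}.

\begin{lemma}\label{L:long}
The expected number of long trails of $\Pvec_D$ is at most
$2n(1+\log r)/r$.
\end{lemma}

\begin{proof}
Let $X_v$ be the number of trails of $\Pvec_D$ that visit~$v$, and condition
on $\pi_w$ for all $w\ne v$. Cutting these trails at every visit to $v$
produces $r$ pieces, which do not depend on~$\pi_v$. Mapping the first arc
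of each piece to its last arc defines a bijection $\sigma$ from the arcs
leaving $v$ to the arcs entering~$v$. The trails through $v$ correspond to
the cycles of $\pi_v\circ\sigma$, which is a uniform random permutation of
$r$ objects. Such a permutation has on average
$\binom rj(j-1)!\,(r-j)!/r!=1/j$ cycles of length~$j$, so
\[
   \E X_v=\sum_{j=1}^r\frac1j\le1+\log r .
\]
Each long trail is counted more than $r/2$ times in $\sum_vX_v$, and the
lemma follows.
\end{proof}

\section{Short closed trails}

For a trail to close at a given time, it must step back to its first vertex
and then continue along its first arc. If the trail is short, each of these
two steps has probability at most~$2/r$. An estimate of this kind was used
by Alon~\cite{Alon} to count spanning trees in regular graphs.

\begin{lemma}\label{L:short}
The expected number of short trails of $\Pvec_D$ is at most
$8n(\log r)/r$.
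\end{lemma}

\begin{proof}
Fix an arc $e_1$ and an integer $\ell\ge3$. Let $e_1,e_2,\ldots$ be the arcs
met in following $\Pvec_D$ from~$e_1$, and let $A$ be the event that the
trail containing $e_1$ is short and has length~$\ell$. We claim that
\begin{equation}\label{eq:close}
   \Pr(A)\le 4/r^2 .
\end{equation}

Condition on $e_1,\ldots,e_{\ell-1}$. This prescribes the successors of
$e_1,\ldots,e_{\ell-2}$ and nothing else. The bijections $\pi_w$ therefore
remain independent, and each is uniform subject to its prescribed values.
Let $u$ be the head of $e_{\ell-1}$ and $v$ the tail of~$e_1$. We may assume
that there is an arc $f$ from $u$ to $v$ such that
$e_1,\ldots,e_{\ell-1},f$ is a short closed trail~$T$, since otherwise $A$
is impossible. As $G$ is simple, $u\ne v$ and $f$ is unique. Thus $A$ occurs
exactly when
\[
   \pi_u(e_{\ell-1})=f\qquad\text{and}\qquad\pi_v(f)=e_1 .
\]
Neither of these two values has been prescribed. The arcs of $T$ entering
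any one vertex have distinct tails, so each of $\pi_u$ and $\pi_v$ has at
most $r/2$ prescribed values. Hence $\pi_u(e_{\ell-1})$ and $\pi_v(f)$ are
independent, and each is uniform on a set of at least $r/2$ arcs. This
proves~\eqref{eq:close}.

There are $nr$ choices of $e_1$, and a trail of length $\ell$ contains
$\ell$ of them. Since $G$ is simple, the length of a short trail lies
between $3$ and~$r^2$. The expected number of short trails is therefore at
most
\[
   \sum_{3\le\ell\le r^2}\frac{nr}{\ell}\cdot\frac{4}{r^2}
   \le\frac{4n}{r}\log(r^2)=\frac{8n\log r}{r}. \qedhere
\]
\end{proof}

\end{document}
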